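\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\Cb}{\mathcal{C}^{n-1}_{\mathrm{blc}}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\bc}{bc}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{TMT}{Tame Map Theorem}
\newtheorem*{NP}{Newton--Puiseux Theorem}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Automorphisms of configuration spaces]{Automorphisms of
configuration spaces of the affine line without braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
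\subjclass[2020]{14R20, 32M17}
\keywords{Configuration space, automorphism group, discriminant,
Puiseux series}

\begin{abstract}
The configuration space $\mathcal{C}^n$ parametrizes the $n$-element
subsets of the complex line. For $n>2$, Lin and Zaidenberg found all its
automorphisms and derived the structure of the group
$\operatorname{Aut}\mathcal{C}^n$. We give a short elementary proof of
their result, the same for all $n>2$, in which braid groups play no part.
An estimate for the orders of Puiseux series shows that an automorphism of
the balanced configuration space has no pole along the discriminant. It is
then a homothety, because the graph of a polynomial is determined by its
tangent lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Cn$ be the \emph{configuration space} of the affine line, whose
points are the sets $Q=\{q_1,\dots,q_n\}$ of $n$ distinct complex numbers.
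The biregular automorphisms of $\Cn$ were determined by Lin and Zaidenberg
\cite{LZ14,LZ15}. Our purpose is to obtain their description, Theorems
\ref{thm:formula} and \ref{thm:group} below, from first principles. We
begin with the notation, which is mostly that of \cite{LZ15}.

Throughout, $n>2$, the ground field is $\C$, and automorphisms are
biregular. We write $\cO(X)$ for the ring of regular functions on a
variety $X$, $\cO_+(X)$ for its additive group, and $\cO^\times(X)$ for
its group of units. An \emph{algebraic subgroup} of $\Aut X$ is an
algebraic group acting faithfully and regularly on $X$. Its \emph{rank} is
the largest dimension of a torus in it.

We identify a configuration $Q$ with the polynomial
\[
P(x)=\prod_{i=1}^n(x-q_i)=x^n+z_1x^{n-1}+\dots+z_n .
\]
This makes $\Cn$ the complement in $\C^n$ of the zero set of the
discriminant
\[
D=\Delta^2,\qquad\text{where}\quad \Delta=\prod_{i<j}(q_i-q_j).
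\]
Let $\bc(Q)=-z_1/n$ be the barycenter of $Q$, and put $\pi(Q)=Q-\bc(Q)$.
The configurations with barycenter $0$ form the \emph{balanced
configuration space}
\[
\Cb=\{(z_2,\dots,z_n)\in\C^{n-1}\mid D\neq0\},
\]
and $Q\mapsto(\pi(Q),\bc(Q))$ is an isomorphism $\Cn\cong\Cb\times\C$.

The following are Theorems 1.1 and 1.2 of \cite{LZ15}.

\begin{thm}\label{thm:formula}
For $n>2$, the automorphisms of $\Cn$ are exactly the maps
\begin{equation}\label{eq:formula}
F(Q)=s\cdot\pi(Q)+A(\pi(Q))\bc(Q),
\end{equation}
with $s\in\C^*$ a constant and $A\colon\Cb\to\Aff\C$ a morphism.
\end{thm}

\begin{thm}\label{thm:group}
Let $n>2$.
\begin{itemize}
\item[(a)] There is an isomorphism
$\Aut\Cn\cong\bigl(\cO_+(\Cb)\rtimes(\C^*)^2\bigr)\rtimes\Z$. In
particular, $\Aut\Cn$ is solvable.
\item[(b)] The finite subgroups of $\Aut\Cn$ are Abelian.
\item[(c)] The connected algebraic subgroups of $\Aut\Cn$ are Abelian or
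metabelian, and have rank at most $2$.
\item[(d)] The maximal tori of $\Aut\Cn$ form a single conjugacy class.
\end{itemize}
\end{thm}

Both theorems follow quickly from the equality $\Aut\Cb=\C^*$ (Theorem
\ref{thm:balanced}), where all the difficulty lies. Let us recall how it
has been approached. For $n>4$ it is due to Lin \cite{Lin79,Lin04}, as a
consequence of the following result.

\begin{TMT}
Let $n>4$, and let $F$ be a holomorphic self-map of $\Cn$ such that the
induced endomorphism of the braid group $\pi_1(\Cn)$ has non-Abelian
image. Then $F(Q)=T(Q)Q$ for a holomorphic map $T\colon\Cn\to\Aff\C$.
\end{TMT}

A second proof, valid for all $n>2$, is given in \cite[\S8]{LZ15}. It has
three ingredients. The first is Artin's theorem \cite{Ar47} that the pure
braid group is characteristic, which lifts an automorphism to the space of
ordered configurations. The second is Kaliman's description of the
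automorphisms of the ordered configuration spaces of $\C\setminus\{0,1\}$.
The third is the computation of a normalizer. Kolay \cite{Ko21} has since
found a short proof of Artin's result, which simplifies the first of the
three.

Chen and Salter \cite{CS23} reproved and extended the Tame Map Theorem by
combining a classification of homomorphisms between braid groups with
Teichm\"uller theory. Along these lines, Huxford and Schillewaert
\cite{HS23} classified the holomorphic maps $\Cn\to\mathcal{C}^m$ for
$m=3,4$, and De Pool, Huxford, Minahan, and Schillewaert \cite{DHMS26} did
so for all $n\ge5$ and $m\ge3$.

Each of these arguments first controls the action of a map on the
fundamental group, and then applies a rigidity theorem for maps. We do
neither. Instead we study an automorphism $S$ of $\Cb$ as a rational map
in the coefficients $z_2,\dots,z_n$, and prove in turn that
\begin{itemize}
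\item[(i)] $S$ is weighted homogeneous and has constant Jacobian;
\item[(ii)] $S$ has no pole along $\{D=0\}$, so that it is polynomial;
\item[(iii)] $S$ is a homothety.
\end{itemize}
Only textbook facts are used, chiefly the existence of Puiseux expansions,
and no value of $n$ needs separate treatment.

\begin{rems}
(a) The reduction to $\Cb$, the description of the units, and the use of
morphisms from $\C^*$ to show that automorphisms respect the
$\C^*$-orbits are taken from \cite[\S\S2.6, 3.3, 4, 6]{LZ15}. We prove
them again in the form that we need. To our knowledge, the route through
(ii) and (iii) is new.

(b) These two steps draw on familiar ideas. In (ii) we bound the order of
a Jacobian as one does when computing log canonical thresholds; cf.\
\cite{Mu06} for hyperplane arrangements. The calculation in (iii) is the
classical one behind the biduality of plane curves and the Legendre
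transform; see \cite[Ch.~1]{GKZ}. No result from these sources is needed.

(c) Our argument concerns biregular automorphisms of $\Cn$. It does not
recover the theorems on holomorphic maps quoted above, and we do not treat
the companion results of \cite{LZ15} on the hypersurfaces $\{D=0\}$ and
$\{D=1\}$.
\end{rems}

In Section \ref{sec:cylinder} we show that the automorphisms of the
cylinder $\Cb\times\C$ are triangular. In Section \ref{sec:aut} we deduce
Theorems \ref{thm:formula} and \ref{thm:group} from Theorem
\ref{thm:balanced}. Steps (i)--(iii), which prove the latter, occupy
Section \ref{sec:balanced}.

\section{The configuration space as a cylinder}\label{sec:cylinder}

\subsection{Units on the balanced space}
From now on $D$ is regarded as a polynomial in $z_2,\dots,z_n$. A function
$f$ on $\Cb$ has \emph{weight} $d$ if $f(tQ)=t^df(Q)$ for all $t\in\C^*$.
Thus $z_k$ has weight $k$, and $D$ has weight $n(n-1)$. On the hyperplane
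$V=\{q_1+\dots+q_n=0\}\subset\C^n$ we use the linear coordinates
$w_i=q_i-q_{i+1}$, $1\le i\le n-1$.

\begin{lem}\label{lem:units}
\textup{(a)} The polynomial $D$ is irreducible. Hence the units of the
ring $\cO(\Cb)=\C[z_2,\dots,z_n][D^{-1}]$ are the functions $cD^k$ with
$c\in\C^*$ and $k\in\Z$.

\textup{(b)} On $V$, the Jacobian determinant
$\p(z_2,\dots,z_n)/\p(w_1,\dots,w_{n-1})$ is a nonzero constant multiple
of $\Delta$.
\end{lem}

\begin{proof}
(a) A nonconstant factor of $D$ pulls back to a symmetric divisor of
$\Delta^2$ on $V$. By unique factorization and symmetry, this divisor is
proportional to $\Delta$ or to $\Delta^2$. But $\Delta$ is not symmetric.

(b) The Jacobian is nonzero, since $V\to\C^{n-1}$ is surjective. It is
skew-symmetric, hence divisible by $\Delta$, and its degree is
$1+\dots+(n-1)=\deg\Delta$.
\end{proof}

\subsection{Triangular automorphisms}
The next lemma will be applied both to translations and to homotheties.

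\begin{lem}\label{lem:curves}
If $\gamma\colon\C^*\to\Cb$ is a morphism and $D\circ\gamma$ is constant,
then $\gamma$ is constant.
\end{lem}

\begin{proof}
A loop around $0$ permutes the roots of $\gamma(t)$. So the roots
$r_1(t),\dots,r_n(t)$ of $\gamma(t^{n!})$ are single-valued holomorphic
functions on $\C^*$. They grow at most polynomially at $0$ and $\infty$,
hence are Laurent polynomials. The differences $r_i-r_j$, $i\ne j$, have
no zeros in $\C^*$, and so are monomials. By the relations
$(r_i-r_j)+(r_j-r_l)=r_i-r_l$, all these monomials have the same exponent.
This exponent is $0$, because $D\circ\gamma$ is constant. Since
$\sum r_i=0$, the $r_i$ are constant.
\end{proof}

\begin{cor}\label{cor:triangular}
The automorphisms of $\Cb\times\C$ are exactly the maps
\[
F(Q,y)=\bigl(S(Q),\,a(Q)y+b(Q)\bigr)
\]
with $S\in\Aut\Cb$, $a\in\cO^\times(\Cb)$, and $b\in\cO(\Cb)$.
\end{cor}

\begin{proof}
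Such a map is clearly an automorphism. Conversely, let $F=(F_1,F_2)$ be an
automorphism. For fixed $Q$, the polynomial $y\mapsto D(F_1(Q,y))$ has no
zeros, so it is constant. By Lemma \ref{lem:curves}, $F_1(Q,y)=S(Q)$ does
not depend on $y$. The same applies to $F^{-1}$, so $S$ is an
automorphism. Finally, $F_2\in\cO(\Cb)[y]$ is injective in $y$ for every
$Q$, and therefore has degree exactly $1$ for every $Q$.
\end{proof}

\section{Automorphisms of the configuration space}\label{sec:aut}

\subsection{Reduction to the balanced space}
Corollary \ref{cor:triangular} leaves only $S$ to be determined. The
answer is given by the following theorem, cf.\ \cite[Theorem
4.1(a)]{LZ15}, which we prove in Section \ref{sec:balanced}.

\begin{thm}\label{thm:balanced}
For $n>2$, every automorphism of $\Cb$ is a homothety $Q\mapsto sQ$ with
$s\in\C^*$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
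By Corollary \ref{cor:triangular} and Theorem \ref{thm:balanced}, the
automorphisms of $\Cb\times\C$ are the maps $(Q,y)\mapsto(sQ,A(Q)y)$,
where $A(Q)\colon y\mapsto a(Q)y+b(Q)$ defines an arbitrary morphism
$A\colon\Cb\to\Aff\C$. Under the isomorphism $(Q,y)\mapsto Q+y$ onto $\Cn$
they become the maps \eqref{eq:formula}.
\end{proof}

\subsection{The group \texorpdfstring{$\Aut\Cn$}{Aut Cn} and its
subgroups}
By Theorem \ref{thm:formula} and Lemma \ref{lem:units}(a), the
automorphisms of $\Cn=\Cb\times\C$ correspond bijectively to the
quadruples $(s,\lambda,k,b)\in(\C^*)^2\times\Z\times\cO(\Cb)$ via
\begin{equation}\label{eq:parameters}
F(Q,y)=\bigl(sQ,\ \lambda D(Q)^ky+b(Q)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:group}]
(a) Since $D(sQ)=s^{n(n-1)}D(Q)$, the exponents $k$ add under composition.
The homomorphism $F\mapsto k$ is split by the maps
$(Q,y)\mapsto(Q,D(Q)^ky)$. On its kernel $H$, the map
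$F\mapsto(s,\lambda)$ is a homomorphism onto $(\C^*)^2$ with kernel
$\cO_+(\Cb)$. It is split by the torus $\mathcal{T}=\{k=0,\ b=0\}$.

(b) The groups $\Z$ and $\cO_+(\Cb)$ are torsion free. So a finite
subgroup lies in $H$ and embeds in $(\C^*)^2$.

(c) Let $G$ be a connected algebraic subgroup, and for $F\in G$ let
$a_F=\lambda D^k$ be the coefficient of $y$ in \eqref{eq:parameters}. For
fixed $Q$, the ratio $a_F(2Q)/a_F(Q)=2^{n(n-1)k}$ is continuous in $F$.
Hence $k=0$ on $G$, and $G$ lies in the metabelian group $H$. A torus of
dimension $d$ in $G$ contains $(\Z/2\Z)^d$, which embeds in $(\C^*)^2$ by
the proof of (b). Thus $d\le2$.

(d) A torus $T$ lies in $H$, so it preserves the subspace
$\C y\oplus\cO(\Cb)$ of $\cO(\Cn)$. Like any rational $T$-module, this
subspace is spanned by eigenvectors. Hence there is an eigenvector $y+f$
with $f\in\cO(\Cb)$. The automorphism $\Phi(Q,y)=(Q,y+f(Q))$ then
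satisfies $\Phi T\Phi^{-1}\subset\mathcal{T}$. Thus every torus is
conjugate to a subtorus of $\mathcal{T}$, and the maximal tori are the
conjugates of $\mathcal{T}$.
\end{proof}

\section{The group \texorpdfstring{$\Aut\Cb$}{Aut Cblc}}
\label{sec:balanced}

It remains to prove Theorem \ref{thm:balanced}; of the preceding results
we use only Lemmas \ref{lem:units} and \ref{lem:curves}. Fix
$S\in\Aut\Cb$. Let $S_k=z_k\circ S$, $2\le k\le n$, be its components, and
let $J=\det(\p S_k/\p z_l)$ be its Jacobian.

\subsection{Homogeneity}

\begin{lem}\label{lem:homogeneous}
Each $S_k$ has weight $k$, the Jacobian $J$ is a nonzero constant, and
$D\circ S=cD$ for some $c\in\C^*$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:units}(a), $D$ generates the infinite cyclic group
$\cO^\times(\Cb)/\C^*$. So does $D\circ S$, whence
$D\circ S=cD^{\varepsilon}$ with $\varepsilon=\pm1$. It follows that $D$
is constant along each curve $t\mapsto t^{-\varepsilon}S(tQ)$. Lemma
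\ref{lem:curves} gives $S(tQ)=t^\varepsilon S(Q)$, that is, $S_k$ has
weight $\varepsilon k$. Therefore $J$ has weight
\[
(\varepsilon-1)(2+\dots+n)=\tfrac12(\varepsilon-1)(n-1)(n+2).
\]
As $J$ is a unit, it is a constant times a power of $D$, and its weight is
divisible by $n(n-1)$. For $\varepsilon=-1$ this would give $n\mid n+2$,
which is false for $n>2$. Hence $\varepsilon=1$, and the unit $J$, having
weight $0$, is constant.
\end{proof}

\subsection{Extension across the discriminant}
The next proposition is the main step. The idea is that a pole of $S$
would force the roots of $S(P)$ to grow at a definite rate as $P$
approaches the discriminant, and that this rate is incompatible with a
constant Jacobian. We use the following classical fact; see
\cite[Ch.~IV, \S2, Proposition 8]{Se79}.

\begin{NP}
If $K$ is an algebraically closed field of characteristic zero, then so is
the field of Puiseux series $\bigcup_{N\ge1}K((t^{1/N}))$.
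\end{NP}

We write $\ord r$ for the least exponent of $t$ in a series $r$, with
$\ord 0=+\infty$.

\begin{prop}\label{prop:polynomial}
The functions $S_2,\dots,S_n$ are polynomials in $z_2,\dots,z_n$.
\end{prop}

\begin{proof}
Suppose that one of them equals $f/D^d$, where $d>0$ and $f$ is a
polynomial not divisible by $D$. Since $D$ is irreducible, there is a
point of $\{D=0\}$ at which neither $f$ nor the gradient of $D$ vanishes.
Choose local holomorphic coordinates $(t,\zeta_1,\dots,\zeta_{n-2})$
centered at this point, with $t=D$, and let $K$ be an algebraic closure of
the field of meromorphic germs in $\zeta$. The $S_k$ expand as Laurent
series in $t$ over $K$, and one of them has negative order. Write
\[
x^n+S_2x^{n-2}+\dots+S_n=\prod_{i=1}^n(x-r_i)
\]
with Puiseux series $r_i$ over $K$. Then $\nu=-\min_i\ord r_i$ is
positive, and
\[
r_i=\rho_i\,t^{-\nu}+(\text{terms of higher order}),\qquad \rho_i\in K .
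\]
The $\rho_i$ are not all zero and their sum is zero, so they take $m\ge2$
distinct values. Group the roots into $m$ \emph{clusters} according to the
value of $\rho_i$. Each cluster has at most $M=n-m+1\le n-1$ elements.
Note also that $D\circ S=ct$ gives
\begin{equation}\label{eq:disc}
\sum_{i<j}\ord(r_i-r_j)=\frac12 .
\end{equation}

\emph{Step 1: $\nu\ge1/m$.}
Some sum $\sum_i\rho_i^{\,l}$ with $1\le l\le m$ is nonzero. Otherwise the
multiplicities of the distinct nonzero values of the $\rho_i$ would be a
nontrivial solution of a nondegenerate Vandermonde system. For such an
$l$, the power sum $\sum_ir_i^{\,l}$ has order $-l\nu$. It is a polynomial
in the $S_k$, so its order is an integer. Thus $m\nu\ge l\nu\ge1$.

\smallskip
\emph{Step 2: for every numbering of the roots,}
\begin{equation}\label{eq:path}
\sum_{i=1}^{n-1}\ord(r_i-r_{i+1})\le\frac12 .
\end{equation}
The derivations $\p/\p\zeta_j$ extend to $K$ and act on Puiseux series
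coefficientwise, so they do not lower the order. The derivation $\p/\p t$
lowers it by at most $1$. Hence the Jacobian determinant
\[
W=\frac{\p(r_1-r_2,\dots,r_{n-1}-r_n)}{\p(t,\zeta_1,\dots,\zeta_{n-2})}
\qquad\text{satisfies}\qquad
\ord W\ge\sum_{i=1}^{n-1}\ord(r_i-r_{i+1})-1 .
\]
By the chain rule and Lemma \ref{lem:units}(b), $W\prod_{i<j}(r_i-r_j)$ is
a nonzero constant multiple of the Jacobian of $(S_2,\dots,S_n)$ with
respect to $(t,\zeta)$. The latter has order $0$, since $J\in\C^*$ and
$(t,\zeta)$ are local coordinates. So $\ord W=-1/2$ by \eqref{eq:disc},
and \eqref{eq:path} follows.

\smallskip
\emph{Step 3: averaging.}
Put $e_{ij}=\nu+\ord(r_i-r_j)$. Then $e_{ij}\ge0$, with equality when
$r_i$ and $r_j$ lie in different clusters. List the clusters one after
another, and order the roots within each cluster uniformly at random. Two
given roots in a cluster of size $\mu$ become neighbors with probability
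$(\mu-1)/\binom{\mu}{2}=2/\mu\ge2/M$. Taking the expectation and using
\eqref{eq:disc}, we find a numbering for which
\[
\sum_{i=1}^{n-1}e_{i,i+1}\ \ge\ \frac2M\sum_{i<j}e_{ij}
\ =\ \frac{n(n-1)\nu+1}{M}\ >\ \frac{n(n-1)\nu}{M}.
\]
For this numbering, $n-M=m-1$, $M\le n-1$, and Step 1 give
\[
\sum_{i=1}^{n-1}\ord(r_i-r_{i+1})
\ >\ \frac{n(n-1)\nu}{M}-(n-1)\nu
\ =\ \frac{n-1}{M}\,(m-1)\,\nu
\ \ge\ \frac{m-1}{m}\ \ge\ \frac12 .
\]
This contradicts \eqref{eq:path}.
\end{proof}

\subsection{Tangent lines}
The polynomial $P(x)-ux-v$ has a multiple root exactly when the graph of
$ux+v$ is tangent to the graph of $P$. So the discriminant determines the
tangent lines of $P$, and we finish by recovering $P$ from them.

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
By Lemma \ref{lem:homogeneous} and Proposition \ref{prop:polynomial},
$S_k$ is a polynomial of weight $k$, and $D\circ S=cD$ on all of
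$\C^{n-1}$. There is no variable of weight $1$. So the only terms of
$S_2,\dots,S_n$ that involve $z_{n-1}$ or $z_n$ are a term
$\alpha z_{n-1}$ of $S_{n-1}$ and a term $\beta z_n$ of $S_n$, where
$\alpha,\beta\in\C$. Both constants are nonzero, since $J\neq0$. Put
$s=\beta/\alpha$.

Fix $P\in\Cb$, viewed as a polynomial in $x$, and let $R=S(P)$. By the
above, $S(P-ux-v)=R-\alpha ux-\beta v$ for all $u,v\in\C$. This gives the
polynomial identity in $u$ and $v$
\[
D(R-\alpha ux-\beta v)=c\,D(P-ux-v).
\]
Let $\xi$ be an indeterminate, and substitute the coefficients of the
tangent line at $\xi$,
\[
u=P'(\xi),\qquad v=P(\xi)-\xi P'(\xi).
\]
The right-hand side vanishes. Hence $R-\alpha ux-\beta v$ has a multiple
root $\eta$ in an algebraic closure of $\C(\xi)$:
\begin{equation}\label{eq:tangent}
R(\eta)=\alpha u\eta+\beta v,\qquad R'(\eta)=\alpha u .
\end{equation}
Differentiate the first equation with respect to $\xi$. By the second, the
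terms containing $d\eta/d\xi$ cancel, and there remains
\[
0=\alpha\eta\,\frac{du}{d\xi}+\beta\,\frac{dv}{d\xi}
=P''(\xi)\,(\alpha\eta-\beta\xi).
\]
Thus $\eta=s\xi$, and the first equation in \eqref{eq:tangent} becomes
\[
R(s\xi)=\beta(u\xi+v)=\beta P(\xi).
\]
So the roots of $S(P)$ are those of $P$ multiplied by $s$, where $s$ does
not depend on $P$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar47} E.~Artin, \emph{Braids and permutations}, Ann. of Math. (2)
\textbf{48} (1947), 643--649.

\bibitem{CS23} L.~Chen and N.~Salter, \emph{Holomorphic maps between
configuration spaces of Riemann surfaces}, arXiv:2301.08333.

\bibitem{DHMS26} R.~De Pool, P.~Huxford, D.~Minahan, and J.~Schillewaert,
\emph{Rigidity of maps between configuration spaces}, arXiv:2607.05826.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
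Birkh\"auser, Boston, 1994.

\bibitem{HS23} P.~Huxford and J.~Schillewaert, \emph{Braid groups,
elliptic curves, and resolving the quartic}, arXiv:2309.12999.

\bibitem{Ko21} S.~Kolay, \emph{Smallest non-cyclic quotients of braid and
mapping class groups}, arXiv:2110.02162.

\bibitem{Lin79} V.~Lin, \emph{Artin braids and the groups and spaces
connected with them}, J. Soviet Math. \textbf{18} (1982), 736--788
(Russian original 1979).

\bibitem{Lin04} V.~Lin, \emph{Configuration spaces of $\mathbb{C}$ and
$\mathbb{CP}^1$: some analytic properties}, arXiv:math/0403120.

\bibitem{LZ14} V.~Lin and M.~Zaidenberg, \emph{Configuration spaces of the
affine line and their automorphism groups}, in: Automorphisms in
Birational and Affine Geometry, Springer Proc. Math. Stat. \textbf{79},
Springer, 2014.

\bibitem{LZ15} V.~Lin and M.~Zaidenberg, \emph{Automorphism groups of
configuration spaces and discriminant varieties}, arXiv:1505.06927.

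\bibitem{Mu06} M.~Musta\c{t}\u{a}, \emph{Multiplier ideals of hyperplane
arrangements}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5015--5023.

\bibitem{Se79} J.-P.~Serre, \emph{Local Fields}, Graduate Texts in Math.
\textbf{67}, Springer, New York, 1979.

\end{thebibliography}

\end{document}
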